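# Horospherical flows and equidistribution for K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filip and Tosatti attached to a K3 surface with a lattice of automorphisms a bundle of K3 surfaces over a hyperbolic manifold, and asked for its unipotent-invariant measures. For elliptic K3 surfaces of Picard rank at least four, we prove that the horospherical flow is uniquely ergodic over Haar measure whenever the automorphism group is uniquely ergodic on the surface. Every orbit of the automorphism group then equidistributes when ordered by degree. We also show that parabolic invariance implies full invariance, and we construct Wehler surfaces with a horocycle-invariant measure over Haar measure that the geodesic flow does not preserve.

## 1. Introduction

Let a lattice $\Gamma$ in a Lie group $G$ act on a compact manifold $X$. Then $G$ acts on the right on the suspension
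$$\mathcal X=\Gamma\backslash(G\times X)\longrightarrow \mathcal Q=\Gamma\backslash G .$$
For a linear action on a torus the suspension is homogeneous, and Ratner's theorem [Rat] describes the measures invariant under unipotent subgroups. Her proof depends on the polynomial divergence of nearby orbits, which is lost when the action is nonlinear.

This paper treats the case where $X$ is a K3 surface of Picard rank $\rho$ and $\Gamma$ is a lattice in $G=\mathrm{SO}^\circ_{1,\rho-1}(\mathbb R)$ acting by automorphisms. Let $P\subset G$ be a parabolic subgroup and $U$ its unipotent radical. Filip and Tosatti [FT, §7.2] ask two questions about measures on $\mathcal X$:

- Does $P$-invariance imply $G$-invariance?
- For measures projecting to Haar measure on $\mathcal Q$, does $U$-invariance imply $P$-invariance?

They single out the second as the most interesting.

### 1.1. Main results

The assumptions of §1.4 are in force throughout. Let $\mathrm{dVol}$ be the canonical probability volume on $X$, and let $m$ be its suspension.

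**Theorem A (Horospherical unique ergodicity).** *Suppose that $\rho\ge4$, that $X$ has a genus one fibration, and that $\mathrm{dVol}$ is the only $\Gamma$-invariant probability measure on $X$. Then $m$ is the only $U$-invariant probability measure on $\mathcal X$ that projects to Haar measure on $\mathcal Q$.*

A genus one fibration always exists when $\rho\ge5$. The last hypothesis is necessary, since any other invariant measure could be suspended. It holds for almost every intersection of two hypersurfaces of degree $(1,1,1,1)$ in $(\mathbb P^1)^4$, see Proposition 7.1.1. By Dani's theorem [Dan], the remaining ergodic $U$-invariant measures lie over compact $U$-orbits, and these are described in [FT, §7.2]. So the classification is complete for the surfaces in Theorem A.

The first question needs no hypothesis on invariant measures.

**Theorem B (Parabolic invariance).** *Suppose that $\rho\ge4$ or that $\Gamma$ is cocompact. Then every $P$-invariant probability measure on $\mathcal X$ is $G$-invariant.*

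In the generality in which it was posed, the second question has a negative answer.

**Theorem C (A counterexample).** *There are Wehler surfaces with $\rho=3$ for which $\mathcal X$ carries a $U$-invariant probability measure that projects to Haar measure and is not $P$-invariant.*

### 1.2. Applications of the main results

Theorem A gives equidistribution with no averaging in time and no exceptional starting points.

**Theorem D (Equidistribution of every orbit).** *Keep the hypotheses of Theorem A. Let $L$ be an ample class and put $\Gamma_T=\{\gamma\in\Gamma:\gamma^*L\cdot L\le T\}$. For every continuous function $f$ on $X$,*
$$\frac1{\#\Gamma_T}\sum_{\gamma\in\Gamma_T}f(\gamma x)\longrightarrow\int_X f\,\mathrm{dVol}\qquad(T\to\infty),$$
*uniformly in $x\in X$.*

### 1.3. Context and related works

**Relation to the work of Cantat–Dujardin and Roda.** Invariant measures on $X$ are classified in [CD2] when $\Gamma$ has parabolic elements. Stationary measures are studied in [BRH], [CD1] and [Rod], and $P$-invariant measures for smooth $\mathrm{SL}_2(\mathbb R)$-actions in [BEFR]. These results do not reach $U$-invariant measures. For Theorem B we combine a theorem of [CD1] on stable directions with an entropy inequality. This replaces the drift argument of [BRH] and [Rod], and it accommodates the heavy tails caused by cusps.

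**Relation to the work of Bénard–Zhang.** We prove Theorem A by establishing positive dimension, raising it with a projection theorem, and finishing with a spectral gap. This scheme goes back to [BFLM], [LMW] and [BH]. Bénard and Zhang [BZ] use sum-product methods to remove the Cesàro average for expanding random walks on real surfaces, and they leave complex surfaces open. Spectral gaps for random diffeomorphisms are due to DeWitt and Dolgopyat [DD].

Our setting has three additional difficulties. The dynamics on $X$ is driven by a noncompact base. The cusps allow only low moments. Finally, the stable directions must be kept away from all circles in $\mathbb P^1(\mathbb C)$, for which we use the geometry of genus one fibrations.

**Translation surfaces.** The analogous problem for strata is a conjecture of Forni [For]. Solan [Sol] has announced a proof by a drift argument. In his theorem, an exceptional measure escapes from a smaller invariant set or from the cusp. The measure in Theorem C escapes from a finite orbit in the same way.

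### 1.4. Assumptions

**1.4.1. Standing assumptions.** As in [FT], $X$ is a complex projective K3 surface with $\rho\ge3$ and no $(-2)$-curves. We fix a finite-index subgroup $\Gamma\subset\operatorname{Aut}(X)$ that embeds as a torsion-free lattice in $G=\mathrm{SO}^\circ(\mathrm{NS}(X)_{\mathbb R})$. All fibers of genus one fibrations are reduced and irreducible. No curve is $\Gamma$-invariant, because a lattice fixes no nonzero class.

**1.4.2. What remains open.** Theorems A and B do not cover $\rho=3$ in the presence of cusps, where Lemma 2.1.2 fails. We do not treat proper subgroups of $U$. Nor do we classify the $U$-invariant measures when $\Gamma$ has several invariant measures on $X$.

## 2. The suspension space

**Outline of section.** In §2.1 we fix notation and control the cusps. In §2.2 we use genus one fibrations to exclude invariant structures on the tangent bundle, and we deduce a spectral gap.

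### 2.1. Groups and cocycles

**2.1.1. Setup.** Put $d=\rho-2$, and let $K\subset G$ be the stabilizer of a point $o$ of hyperbolic space. Write $P=MAU$ with $M\subset K$, $A=\{a_t\}$ and $U=\{u(v):v\in\mathbb R^d\}$, normalized by
$$u(v)a_t=a_tu(e^tv).$$
Let $P^-$ be the opposite parabolic subgroup.

A probability measure is *over Haar* if it projects to the Haar measure $dq$ on $\mathcal Q$. On $\mathcal X$ such a measure is a measurable family $(\mu_g)_{g\in G}$ of probability measures on $X$ with $\mu_{\gamma g}=\gamma_*\mu_g$. It is $h$-invariant when $\mu_{gh}=\mu_g$.

Identify $\mathcal Q$ with the preimage in $G$ of the Dirichlet domain at $o$. Then $\mathcal X=\mathcal Q\times X$ and
$$(q,x)g=(qg,\,c(q,g)x)$$
for a cocycle $c$ with values in $\Gamma$. The same applies with $X$ replaced by any compact metric $\Gamma$-space $Y$. We test measures over Haar against $L^1(\mathcal Q,C(Y))$. They then form a compact convex metrizable set, on which each $g\in G$ acts continuously.

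Fix a Hermitian metric on $X$ with volume form $\mathrm{dVol}$, so that $|\det D\gamma|=1$. If $|\gamma|$ denotes word length, the $C^2$-norms of $\gamma^{\pm1}$ are at most $e^{C(1+|\gamma|)}$.

**Lemma 2.1.2 (Integrability).** *Suppose that $\rho\ge4$ or that $\Gamma$ is cocompact. For compact $\Omega\subset G$, the function $q\mapsto\sup_{g\in\Omega}|c(q,g)|$ is integrable.*

*Proof.* The function is bounded on compact sets. At depth $s$ in a cusp, $c(q,g)$ is, up to bounded factors, an element of the cusp group of length $O(e^s)$. The points of depth at least $s$ have measure $O(e^{-ds})$, and $d\ge2$. ∎

### 2.2. Twists and spectral gap

**2.2.1. Setup.** Assume the hypotheses of Theorem A. Then $m$ is ergodic under $G$, and by the Howe–Moore theorem also under $U$ and under $a_1$.

There are infinitely many genus one fibrations $\pi$ on $X$. Put $\mathcal F_\pi=\ker d\pi$. Each $\pi$ is preserved by some $\gamma\in\Gamma$ of infinite order that acts on the fibers by translations. Near a smooth fiber there are real-analytic coordinates $(z,y)$, with $y\in\mathbb R^2/\mathbb Z^2$, in which $\gamma(z,y)=(z,y+\psi(z))$.

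The map $D\psi$ is the limit of $D\gamma^n/n$, so it is complex linear. It does not vanish identically, because $\gamma^n_*\omega/n^2$ converges, for $\omega$ Kähler, to a nonzero current with continuous potentials [FT, §3.2]. Hence, for almost every $x$ and every $v\in\mathbb P(T_xX)$,
$$\angle\big(D\gamma^n(x)v,\mathcal F_\pi\big)\longrightarrow0.\tag{2.1}$$

**Lemma 2.2.2 (No invariant structures).**

1. *There is no $\Gamma$-invariant probability measure on $\mathbb P(TX)$.*
2. *Let $\Sigma(x)\subset\mathbb P(T_xX)$ be a measurable equivariant family of nonempty closed sets, defined almost everywhere. For almost every $x$, no nonzero Hermitian form vanishes on $\Sigma(x)$.*

*Proof.* An invariant measure on $\mathbb P(TX)$ projects to $\mathrm{dVol}$. By (2.1) and Poincaré recurrence, it is carried by $\mathcal F_\pi$ for every $\pi$. Distinct fibrations are generically transverse, which proves (1).

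In (2), the same recurrence argument gives $\mathcal F_\pi(x)\in\Sigma(x)$ for every $\pi$ and almost every $x$. If the claim fails, then by ergodicity all the $\mathcal F_\pi(x)$ lie on one circle for almost every $x$. The cross-ratio of any four of these line fields is a meromorphic function with real values. It is therefore a constant, different from $0,1,\infty$.

Call an irreducible curve *special* if two distinct fibrations are tangent along it. Special curves exist. Indeed, $d\pi_1\wedge d\pi_2$ is a section of $\mathcal O(2E_1+2E_2)$, where $E_i$ is the fiber class, and each $d\pi_i$ has isolated zeros.

Suppose that $\pi_1,\pi_2$ are tangent along $C$, while neither $\pi_3$ nor $\pi_4$ is tangent to them along $C$. Then the cross-ratio degenerates on $C$, which is impossible. So all fibrations but at most one are tangent along any special curve. Every special curve thus lies in the tangency locus of two among three fixed fibrations. Their union is an invariant curve, a contradiction. ∎

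**Lemma 2.2.3 (Spectral gap).** *There is $\kappa_0>0$ such that, if $\phi$ is a function in $C_c^\infty(\mathcal X)$ minus its mean, then*
$$|\langle g\phi,\phi\rangle_{L^2(m)}|\le C_\phi e^{-\kappa_0\operatorname{dist}(o,go)}.$$
*Moreover, the fiberwise Lyapunov exponent*
$$\lambda=\lim_{t\to\infty}\frac1t\int\log\|Dc(q,a_t)(x)\|\,dm$$
*is positive.*

*Proof.* The quasi-regular representation of $\Gamma$ on $L^2(\mathbb P(TX))$ has no almost invariant unit vectors $f_n$. Otherwise a limit of $|f_n|^2$ would be an invariant measure.

Neither does $L^2_0(X)$. Almost invariant unit vectors there would converge weakly to $0$, by ergodicity. Their microlocal defect measure [Gér] would be an invariant probability measure on the cosphere bundle, which maps equivariantly to $\mathbb P(TX)$.

The representation $L^2_0(\mathcal Q)$ has no almost invariant vectors [Bek]. Consequently, inducing from $\Gamma$ to $G$ preserves this property [Mar, III.1.11]. For a representation of $G$ without almost invariant vectors, the matrix coefficients of smooth vectors decay exponentially [KM, §2.4]. This gives the first claim.

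For the second we follow Virtser [Vir]. In the representation induced from $L^2(\mathbb P(TX))$, the constant function is $K$-invariant. A matrix $J$ with $|\det J|=1$ has Jacobian at least $\|J\|^{-4}$ on $\mathbb P^1(\mathbb C)$. So the matrix coefficient of the constant function at $a_t$ is at least $\int\|Dc(q,a_t)\|^{-2}dm$. It decays exponentially, and Jensen's inequality gives $\lambda>0$. ∎

## 3. Parabolic invariance

**Outline of section.** We treat random walks in §3.1 and deduce Theorem B in §3.2. Only §2.1 is used.

### 3.1. Stationary measures

**3.1.1. Setup.** Let $\nu$ be a probability measure on $\Gamma$ of full support with $\int|\gamma|\,d\nu<\infty$.

We use the following theorem of Cantat and Dujardin [CD1, Thms. C and 9.1]. It holds for non-elementary walks with $\int\log\|\gamma^{\pm1}\|_{C^1}d\nu<\infty$. *An ergodic hyperbolic stationary measure is invariant, or it is carried by an invariant curve, or its Oseledets stable direction depends nontrivially on the itinerary.*

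Fix nested partitions $\mathcal P_r$ of $X$, for $r\ge0$, made of dyadic cubes in charts. Their cells have diameter $O(e^{-r})$, and a set of diameter $Re^{-r}$ meets $O((1+R)^4)$ of them.

**Proposition 3.1.2 (Stiffness).** *Every $\nu$-stationary probability measure on $X$ is invariant.*

*Proof.* Suppose that $\sigma$ is ergodic, stationary and not invariant. Let $\pm\chi$ be its exponents. Take independent $x\sim\sigma$ and $\gamma,\gamma'\sim\nu^{*k}$. The mutual information $I(\gamma;\gamma x)$ equals $kh$, where $h>0$ is the Furstenberg entropy.

**Transversality.** Suppose that $\chi>0$. We claim that the law of the stable direction at $x$ has no atoms. Let $\alpha(x)$ be the mass of its largest atom. If atoms occur, the martingale convergence theorem shows that $\alpha$ tends to $1$ along the random orbit with positive probability. By ergodicity $\alpha=1$ almost everywhere, which the quoted theorem excludes.

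So two independent itineraries have distinct stable directions. Put
$$J=D\gamma(x),\qquad J'=D\gamma'(x),\qquad w=\min_{|v|=1}\max(|Jv|,|J'v|).$$
Then $k^{-1}\log\|J\|$ and $k^{-1}\log w$ tend to $\chi$ in probability, and by the moment condition also in $L^1$. This remains true when $\chi=0$, because $\|J\|^{-1}\le w\le\max(\|J\|,\|J'\|)$.

**Entropy.** All entropies are taken for $\sigma$. Write $H(r)=H(\mathcal P_r)$, $\mathcal A=\gamma^{-1}\mathcal P_r$, $\mathcal A'=\gamma'^{-1}\mathcal P_r$ and $\ell=k\chi$. By stationarity,
$$H(r)=\mathbb E\,H(\mathcal A)+I\big(\gamma;\mathcal P_r(\gamma x)\big),$$
and the last term tends to $kh$ as $r\to\infty$. By submodularity,
$$H(\mathcal A)+H(\mathcal A')\ge H(r-\ell)+H(r+\ell)-H(\mathcal P_{r-\ell}|\mathcal A)-H(\mathcal P_{r-\ell}|\mathcal A')-H(\mathcal P_{r+\ell}|\mathcal A\vee\mathcal A').$$

Fix $\gamma,\gamma'$ and let $r$ be large. The cell of $\mathcal A$ at $x$ has diameter $O(e^{-r}\|J\|)$, and the cell of $\mathcal A\vee\mathcal A'$ has diameter $O(e^{-r}/w)$. For all $r$, the three conditional entropies are $O(1+\ell+|\gamma|+|\gamma'|)$. By Fatou's lemma, the upper limit in $r$ of their expected sum is at most
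$$C+8\,\mathbb E(\log\|J\|-\ell)^++4\,\mathbb E(\ell-\log w)^+=o(k).$$
Fixing $k$ large, we get
$$H(r-\ell)+H(r+\ell)-2H(r)\le-kh$$
for all large $r$. This is absurd if $\ell=0$, and it contradicts $H\ge0$ if $\ell>0$. ∎

### 3.2. Proof of Theorem B

A $P$-invariant probability measure on $\mathcal Q$ is Haar measure. This follows from [Dan] and Poincaré recurrence for $A$. So a $P$-invariant $\mu$ is a family $\mu_g$ that depends only on $gP$. Put
$$F(g)=\int_K\mu_{gk}\,dk .$$
This is the Poisson integral of the family, and it suffices to show that it is constant. We discretize in the manner of Furstenberg and Lyons–Sullivan [LS].

Let $\zeta$ be a bi-$K$-invariant probability measure on $G$ with a continuous, compactly supported density that is positive at $e$. Let $Y_k$ be the right random walk with law $\zeta$. Then $F(Y_k)$ is a bounded martingale.

Choose a small ball $V$ around $e$, with normalized Haar measure $m_V$, and choose $\epsilon>0$ such that $\delta_v*\zeta\ge2\epsilon\, m_V$ for all $v\in V$. Start with $Y_0\sim m_V$. Whenever $Y_k\in\gamma V$, with probability $\epsilon$ draw $Y_{k+1}$ from $\gamma m_V$ and call this a regeneration. Otherwise draw it from the residual law.

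The projected chain on $\mathcal Q$ is irreducible and preserves Haar measure. So regenerations occur at finite times $\tau_1<\tau_2<\cdots$, and
$$Y_{\tau_j}=\gamma_1\cdots\gamma_jv_j .$$
Here the $\gamma_j$ are independent with a common law $\nu$ of full support, and $v_j\sim m_V$ is independent of everything drawn before it. By Kac's formula [MT, Ch. 10], $\mathbb E\sum_{k<\tau_1}f(Y_k)$ is a constant multiple of $\int f\,dq$. Lemma 2.1.2 therefore gives $\int|\gamma|\,d\nu<\infty$.

By optional stopping, $\sigma=\int F\,dm_V$ is $\nu$-stationary. By Proposition 3.1.2 it is invariant. For $j>k$ we obtain
$$F(Y_k)=\mathbb E\big[F(Y_{\tau_j})\mid Y_0,\dots,Y_k\big]=\mathbb E\big[(\gamma_1\cdots\gamma_j)_*\sigma\mid Y_0,\dots,Y_k\big]=\sigma .$$
The supports of the $Y_k$ exhaust $G$, so $F\equiv\sigma$. ∎

## 4. Uniform estimates for the derivative

**Outline of section.** From here through §6 we assume the hypotheses of Theorem A. In §4.1 we show that the exponent $\lambda$ is seen from every point of the fiber. In §4.2 we deduce that the contracted directions do not concentrate near circles.

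### 4.1. Large deviations

**4.1.1. Setup.** Let $b_j$ be independent and uniform in $[0,1]^d$, and put $g_j=u(b_j)a_1$. Then
$$g_1\cdots g_k=u(v_k)a_k,\qquad v_k=\sum_{j=1}^ke^{1-j}b_j .$$
The densities of the $v_k$ have uniformly bounded support, supremum and variation.

Let $(q_j)_{j\in\mathbb Z}$ be the stationary process with $q_j=q_{j-1}g_j$ and Haar marginals. All powers of its shift are ergodic, because $U$ acts ergodically on $\mathcal Q$. For an interval $I=[i,j]$, put
$$\gamma_I=c(q_i,g_{i+1}\cdots g_j),$$
and let $J_I$ be its derivative along the orbit under consideration. We abbreviate $[0,k]$ to $k$ in subscripts.

A matrix $J$ with $|\det J|=1$ acts on Hermitian forms by $J\cdot h=h\circ J^{-1}$. Let $\theta(J)$ be its most contracted direction, and evaluate forms on unit vectors. The singular value decomposition gives
$$\|J\cdot h\|=\|J\|^2\,|h(\theta(J))|+O(\|h\|).\tag{4.1}$$
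For a starting point $(q,x)$ and a form $h$ of norm one on $T_xX$, put $Z_k=\log\|J_k\cdot h\|$.

**Lemma 4.1.2 (Invariance under $U$ and $a_1$).** *A probability measure on $\mathcal X$ invariant under $U$ and $a_1$ equals $m$.*

*Proof.* Its average over the compact group $MA/\langle a_1\rangle$ is $P$-invariant. By Theorem B and our hypothesis, this average is $m$. Since $m$ is $U$-ergodic, almost every translate in the average equals $m$. ∎

**Lemma 4.1.3 (Uniform exponent).** *Let $\phi_k^+(q)$ and $\phi_k^-(q)$ be the maximum and the minimum of $\mathbb EZ_k$ over $(x,h)$. Then $k^{-1}\int\phi_k^\pm\,dq\to2\lambda$.*

*Proof.* Choose extremal $(x,h)$ measurably in $q$. Let $\hat\mu_k$ be the average, over $0\le j<k$, of the law at time $j$ of the resulting process on the suspended bundle of projectivized Hermitian forms. Then
$$k^{-1}\int\phi_k^\pm\,dq=\int\mathbb EZ_1\,d\hat\mu_k .$$
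The densities of the $v_j$ have bounded variation, so any limit $\hat\mu$ is invariant under $U$ and $a_1$. By Lemma 4.1.2 it projects to $m$.

Each $g_1$ is conjugate to $a_1$ by an element of $U$. Hence $\int\mathbb EZ_1\,d\hat\mu$ is the average growth exponent of $h$ under $a_1$. Let $E^s$ be the fiberwise stable direction of $m$. By (4.1), the exponent is $2\lambda$ wherever $h(E^s)\neq0$.

Suppose that the $a_1$-invariant set $\{h(E^s)=0\}$ has positive measure. By Mautner's lemma it is $U$-invariant modulo null sets. Lift to $G\times X$, where $G$ acts only on the first factor. For a set of $(g,x)$ of positive measure we find $h\ne0$ with
$$h\big(E^s(gu,x)\big)=0\quad\text{for almost every }u\in U.$$
The direction $E^s(g,x)$ depends only on $x$ and $gP^-$, since by Lemma 2.1.2 the cocycles along asymptotic geodesics differ by subexponential factors. The set $gUP^-$ has full measure. So $h$ vanishes on the essential range $\Sigma(x)$ of $E^s(\cdot,x)$. This contradicts Lemma 2.2.2. ∎

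**Proposition 4.1.4 (Large deviations).** *There is $C_1\ge\lambda$ with the following property. For each $\epsilon>0$ there are constants $c,C>0$ and a notion of $\epsilon$-regular interval $I$, depending only on the base process during $I$, such that:*

1. *For every $\eta>0$, almost surely all sufficiently long $I$ with $|I|\ge\eta\operatorname{dist}(0,I)$ are $\epsilon$-regular.*
2. *If $I$ is $\epsilon$-regular, the $C^2$-norms of $\gamma_I^{\pm1}$ are at most $e^{C_1|I|}$.*
3. *For every $(q,x,h)$,*
$$\mathbb P\big([0,k]\text{ is }\epsilon\text{-regular and }|Z_k-2\lambda k|>\epsilon k\big)\le Ce^{-ck}.$$

*The bound in (3) also holds for deviations of $\log|J_kv|$, with $v$ a unit vector, and of $\log\|J_k\|$ from $\lambda k$.*

*Proof.* Choose $N$ such that both $\int\phi^\pm_N$ are within $\epsilon N/8$ of $2\lambda N$. Let $\Lambda(q)$ be an integrable bound for $|Z_1|,\dots,|Z_N|$. Choose $T$ such that $\Lambda'=2\Lambda\mathbf 1_{\Lambda>T}$ has integral at most $\epsilon N/8$.

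Cut $[0,k]$ into $n=\lfloor k/N\rfloor$ blocks of length $N$ and a remainder. Consider the increments of $Z$ on the blocks with $\Lambda(q_{jN})\le T$, minus their conditional expectations. They form a martingale with differences bounded by $2T$. The rest of $Z_k$ lies between the two numbers
$$\sum_{j<n}(\phi_N^\pm\pm\Lambda')(q_{jN})\pm\Lambda(q_{nN}).$$
Call $[0,k]$ regular if both numbers are within $\epsilon k/2$ of $2\lambda k$ and (2) holds, and define regularity for other intervals by shifting.

For $C_1$ large, (1) follows from Lemma 2.1.2 and Birkhoff's theorem. Part (3) is Azuma's inequality. For vectors, take $h=|\det(v,\cdot)|^2$. For the norm, use two orthonormal vectors. ∎

### 4.2. Contracted directions

**Proposition 4.2.1 (Non-concentration near circles).** *There is $\kappa>0$ with the following property. For every $\epsilon>0$ there are events $\mathcal G_k(q,x)$, depending on $b_1,\dots,b_k$, such that:*

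1. *$\int\sup_x\mathbb P(\mathcal G_k(q,x)^c)\,dq\to0$.*
2. *On $\mathcal G_k(q,x)$, the $C^2$-norms of $\gamma_k^{\pm1}$ are at most $e^{C_1k}$, and $|\log\|J_k\|-\lambda k|\le\epsilon k$.*
3. *For $k$ large, $\|h\|=1$ and $s\ge e^{-2\lambda k}$,*
$$\mathbb P\big(\mathcal G_k(q,x)\text{ and }|h(\theta(J_k))|\le s\big)\le e^{\epsilon k}s^\kappa .$$

*Proof.* Let $c$ be the rate given by Proposition 4.1.4 for the precision $\lambda/2$, and put $\kappa=c/2\lambda$. Fix an integer $n>2c/\epsilon$ and put $\epsilon'=\min(\epsilon,\lambda/10n)$.

Consider the times $j=\lfloor ik/n\rfloor$ with $1\le i\le n$. Let $\mathcal G_k$ be the event that each nontrivial interval $I=[0,j]$ or $I=[j,k]$ is regular for both precisions $\epsilon'$ and $\lambda/2$, and satisfies $|\log\|J_I\|-\lambda|I||\le\epsilon'k$. Proposition 4.1.4 gives (1) and (2).

Write $\theta_j=\theta(J_j)$. On $\mathcal G_k$,
$$|J_j\theta_k|\le\|J_{[j,k]}\|\,\|J_k\|^{-1}\le e^{-\lambda j+2\epsilon'k},$$
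so $\sin\angle(\theta_j,\theta_k)\le e^{-2\lambda j+3\epsilon'k}$.

Suppose that $|h(\theta_k)|\le s\le e^{-2\lambda j}$. Then (4.1) gives
$$\|J_j\cdot h\|\le Ce^{5\epsilon'k}\le e^{\lambda j}.$$
Together with regularity of $[0,j]$, this has probability at most $Ce^{-cj}$. Taking the largest admissible $j$ gives the bound $Ce^{ck/n}s^\kappa$. If no $j$ is admissible, this bound is at least $1$. ∎

## 5. Dimension of horospherical measures

**Outline of section.** We show that the fiber measures of a $U$-invariant measure have full dimension. Positive dimension is established in §5.1, and it is raised to $4$ in §5.2.

### 5.1. Initial dimension

**5.1.1. Setup.** Let $\mu$ be $U$-invariant and over Haar. For integers $t\ge0$ put $\mu^t_g=\mu_{ga_t}$. Each $\mu^t$ is $U$-invariant, so almost surely
$$(\gamma_k)_*\mu^{t+k}_{q_0}=\mu^t_{q_k}.\tag{5.1}$$

For a finite measure $\sigma$ on $X$, let $\Delta(\sigma,r,\beta)$ be the least mass that must be removed so that every open ball of radius $e^{-r}$ has mass at most $e^{-\beta r}$. We consider the property
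$$(\mathsf D_\beta)\qquad\sup_{t\ge0}\int\Delta(\mu^t_q,r,\beta)\,dq\longrightarrow0\quad\text{as }r\to\infty .$$
Put $\eta=1/4C_1$.

**Proposition 5.1.2 (Positive dimension).** *Property $(\mathsf D_\beta)$ holds for some $\beta>0$.*

*Proof.* **Pairs of orbits.** Run two points along the same base process from time $-T$ to time $0$, choosing the initial pair independently of the later increments. Let $\mathsf d_j$ be their distance at time $j$.

Let $\mathcal R_r$ be the event that every $I\subset(-\infty,0]$ with
$$|I|\ge\tfrac\eta4\big(r+\tfrac\lambda2\operatorname{dist}(0,I)\big)$$
is $\lambda/2$-regular. Its probability tends to $1$ as $r\to\infty$. We claim that for $r$ large and $T\ge\eta r$,
$$\mathbb P\big(\mathcal R_r,\ \mathsf d_0<e^{-r}\big)\le Ce^{-c'r}+\mathbb P\big(\mathsf d_{-T}<e^{-\lambda T/2}\big),\tag{5.2}$$
with constants independent of $T$ and of the initial pair.

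Choose $0=T_0<\dots<T_n=T$ such that $k_i=T_{i+1}-T_i$ lies in $[\eta r_i/4,\eta r_i]$, where $r_i=r+\lambda T_i/2$. Suppose that $\mathsf d_0<e^{-r}$ and $\mathsf d_{-T}\ge e^{-\lambda T/2}$. Then for some $i$,
$$\mathsf d_{-T_i}<e^{-r_i},\qquad\mathsf d_{-T_{i+1}}\ge e^{-r_{i+1}}.$$
Let $I=[-T_{i+1},-T_i]$, and let $v$ be the tangent vector joining the two points at the start of $I$. On $\mathcal R_r$ we have $|v|\le e^{C_1k_i-r_i}$. Taylor's formula gives
$$\frac{|J_Iv|}{|v|}\le Ce^{\lambda k_i/2}+Ce^{2C_1k_i-r_i}\le C'e^{\lambda k_i/2}.$$
By Proposition 4.1.4 this has probability $O(e^{-c''k_i})$. Summing over $i$ proves (5.2).

**The remote past.** Every limit of the Cesàro averages of the $\mu^T$ is invariant under $U$ and $a_1$, so these averages converge to $m$. Since $m$ is an extreme point among $U$-invariant measures, $\mu^T\to m$ along a subsequence. This observation is from [For].

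Fix $t$ and a small neighborhood $V$ of $e$ in $G$. Let $g$ represent $q_{-T}$, and let $p$ be uniform in $V$ and independent of the base process. Draw the two initial points independently from $\mu^{t+T}_g$ and $\mu^{t+T}_{gp}$.

For each $g$, the average of $\mu^{t+T}_{gp}$ over $p\in V$ converges to $\mathrm{dVol}$ as $t+T$ runs through the subsequence. Since $\mathrm{dVol}$ has no atoms, the last term of (5.2) tends to $0$.

Next we identify the two laws at time $0$. Let $u(v)a_T$ be the product of the increments. Since $v$ is bounded, we can write $p\in u(v)p''U$, where $p''\in P^-$ is uniformly close to $e$ when $V$ is small. Then $p'=a_{-T}p''a_T$ is also uniformly close to $e$. If $g_0$ represents $q_0$, the two laws at time $0$ are
$$\mu^t_{g_0}\quad\text{and}\quad\mu^t_{g_0p'} .$$
The element $p'$ depends only on $p$ and the increments, so it is independent of $q_0$.

Replace the indicator of $\{\mathsf d_0<e^{-r}\}$ by a continuous minorant equal to $1$ on $\{\mathsf d_0\le e^{-r}/2\}$. Let $T\to\infty$ along the subsequence, and then shrink $V$. Continuity of translations in $L^1$ turns (5.2) into
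$$\int\mathbb P(\mathcal R_r\mid q_0=q)\;(\mu^t_q\times\mu^t_q)\big(\operatorname{dist}<e^{-r}/2\big)\,dq\le Ce^{-c'r},$$
uniformly in $t$.

Discard the $q$ with $\mathbb P(\mathcal R_r\mid q_0=q)<1/2$. Then discard the points $x$ with $\mu^t_q(B(x,e^{-r}/2))>e^{-c'r/2}$. The total mass lost tends to $0$ uniformly in $t$. What remains has mass at most $e^{-c'r/2}$ on each ball of radius $e^{-r}/4$. ∎

### 5.2. Dimension increment

**5.2.1. Setup.** Let $N_\delta$ denote the covering number at scale $\delta$. For two planes $V,W\subset\mathbb R^4$, let $|\det(V,W)|$ be the absolute determinant of the union of orthonormal bases. We use He's extension of Bourgain's projection theorem [He, Thm. 1].

*For $0<\beta<4$ and $\kappa>0$ there is $\epsilon_0>0$ such that the following holds for small $\delta$. Let $S$ be a subset of the unit ball of $\mathbb R^4$ with $N_\delta(S)\ge\delta^{-\beta+\epsilon_0}$, and let $\Theta$ be a probability measure on $2$-planes. Suppose that for every $s\ge\delta$, every ball $B$ of radius $s$ and every $2$-plane $W$,*
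$$N_\delta(S\cap B)\le\delta^{-\epsilon_0}s^\kappa N_\delta(S),\qquad\Theta\{V:|\det(V,W)|\le s\}\le\delta^{-\epsilon_0}s^\kappa .$$
*Then, for $V$ outside a set of $\Theta$-measure $\delta^{\epsilon_0}$, every $S'\subset S$ with $N_\delta(S')\ge\delta^{\epsilon_0}N_\delta(S)$ has an orthogonal projection to $V$ of covering number at least $\delta^{-\beta/2-\epsilon_0}$.*

Let $\theta\subset\mathbb C^2$ be a complex line, and let $w_1,w_2$ be an orthonormal basis of a real plane $W$. Then
$$|\det(\theta^\perp,W)|=\big|\operatorname{Im}\big(\langle w_1,\theta\rangle\overline{\langle w_2,\theta\rangle}\big)\big|=|h_W(\theta)|,$$
where $h_W$ is a Hermitian form of norm comparable to $1$. So for complex lines, the hypothesis on $\Theta$ is non-concentration near circles.

A *$\theta$-tube* is the preimage of a square of a fixed $\delta$-grid under the projection to $\theta^\perp$.

**Lemma 5.2.2 (Heavy tubes).** *Given $0<\beta<4$ and $\kappa>0$, the following holds for some $\epsilon>0$ and all small $\delta$. Let $\sigma$ be a measure on the unit ball of $\mathbb C^2$, and let $\Theta$ be a measure of mass at most $1$ on $\mathbb P^1(\mathbb C)$. Suppose that for $\delta\le s\le1$ and $\|h\|=1$,*
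$$\sigma(B(x,s))\le\delta^{-\epsilon}s^\beta,\qquad\Theta\{|h(\theta)|\le s\}\le\delta^{-\epsilon}s^\kappa .$$
*Let $F_\theta$ be the union of the $\theta$-tubes of mass at least $\delta^{\beta/2+\epsilon}$. Then $\int\sigma(F_\theta)\,d\Theta\le\delta^\epsilon\|\sigma\|$.*

*Proof.* Suppose not. Implied constants depend only on $\beta$ and $\kappa$. Each $F_\theta$ consists of at most $\|\sigma\|\delta^{-\beta/2-\epsilon}$ tubes.

We first bound $\|\sigma\|$ from below. By Cauchy–Schwarz,
$$\iint\sigma(F_\theta\cap F_{\theta'})\,d\Theta\,d\Theta\ge\delta^{2\epsilon}\|\sigma\|.$$
Pairs at angle at most $s=\delta^{4\epsilon/\kappa}$ contribute $O(\delta^{3\epsilon}\|\sigma\|)$. So some pair at angle larger than $s$ satisfies $\sigma(F_\theta\cap F_{\theta'})\ge\frac12\delta^{2\epsilon}\|\sigma\|$. Two tubes in these directions meet in a set of diameter $O(\delta/s)$. Therefore
$$\tfrac12\delta^{2\epsilon}\|\sigma\|\le C\|\sigma\|^2\delta^{-\beta-3\epsilon}(\delta/s)^\beta,$$
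and $\|\sigma\|\ge\delta^{O(\epsilon)}$.

Cut the ball into $\delta$-cubes, and ignore those of mass less than $\delta^5$. By pigeonholing there is a union $S$ of cubes, with masses in an interval $[w,2w]$, such that
$$\int\sigma(S\cap F_\theta)\,d\Theta\ge\delta^{O(\epsilon)}.$$
In particular $wN_\delta(S)=\delta^{O(\epsilon)}$. The hypothesis on $\sigma$ then gives
$$N_\delta(S)\ge\delta^{-\beta+O(\epsilon)},\qquad N_\delta(S\cap B(x,s))\le\delta^{-O(\epsilon)}s^\beta N_\delta(S).$$
For a set of $\theta$ of $\Theta$-measure at least $\delta^{O(\epsilon)}$, the set $S'=S\cap F_\theta$ satisfies $N_\delta(S')\ge\delta^{O(\epsilon)}N_\delta(S)$. Its projection has covering number $O(\delta^{-\beta/2-2\epsilon})$. For small $\epsilon$ this contradicts He's theorem, applied to the normalization of $\Theta$ with the exponent $\min(\kappa,\beta)$. ∎

**Proposition 5.2.3 (Increment).** *For each $0<\beta<4$ there is $\epsilon>0$ such that $(\mathsf D_{\beta-\epsilon})$ implies $(\mathsf D_{\beta+\epsilon})$.*

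*Proof.* Take $\kappa$ from Proposition 4.2.1, and let $\epsilon_1$ be the constant of Lemma 5.2.2. Let $\epsilon$ be much smaller than $\eta\lambda\epsilon_1$. For large $r$ put
$$k=\lfloor\eta r\rfloor,\qquad R=e^{-r+\lambda k},\qquad\delta=e^{-2\lambda k}.$$
Every $o(1)$ below is uniform in $t$.

**Preparing the measure.** Fix $n\gg1/\epsilon_1$, and apply $(\mathsf D_{\beta-\epsilon})$ at the radii $R\delta^{i/n}$ for $0\le i\le n$. After removing mass $o(1)$ on average over $q$, we obtain $\sigma\le\mu_q^{t+k}$ with
$$\sigma(B(x,Rs))\le\delta^{-\epsilon_1/2}R^\beta s^\beta\qquad(\delta\le s\le1).$$
Cut $X$ into dyadic cells $B$ of size comparable to $R$ and of diameter at most $R$. Choose a point $x_B$ in each. Transfer $R^{-\beta}\sigma|_B$ to the unit ball of $T_{x_B}X$ by the map $R^{-1}\exp_{x_B}^{-1}$.

Let $\Theta_B$ be the law of $\theta(J_k(x_B))$, restricted to the event $\mathcal G_k(q,x_B)$. By Proposition 4.2.1, Lemma 5.2.2 applies to the transferred measure and $\Theta_B$.

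Given $b_1,\dots,b_k$, delete each cell $B$ for which $\mathcal G_k(q,x_B)$ fails. In every other cell, delete the heavy tubes in the direction $\theta(J_k(x_B))$. The expected mass deleted is $o(1)+\delta^{\epsilon_1}$. Call the remaining measure $\sigma'$. Each tube in a surviving cell has $\sigma'$-mass at most $R^\beta\delta^{\beta/2+\epsilon_1}$.

**Pushing forward.** Let $W$ be the preimage under $\gamma_k$ of a ball of radius $e^{-r}$, and suppose that $W$ meets a surviving cell $B$. Then $W$ lies within distance $2e^{C_1k-r}$ of $x_B$. On that neighborhood, $\gamma_k$ differs from its linearization at $x_B$ by
$$O(e^{3C_1k-2r})\le e^{-r}.$$
So $W$ lies in an ellipsoid with long axis along $\theta(J_k(x_B))$, of length $O(Re^{\epsilon k})$ and width $O(R\delta e^{\epsilon k})$.

It follows that $W$ meets $O(e^{4\epsilon k})$ cells, and $O(e^{2\epsilon k})$ tubes in each surviving one. Hence
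$$\sigma'(W)\le Ce^{6\epsilon k}R^\beta\delta^{\beta/2+\epsilon_1}=Ce^{-\beta r-(2\lambda\epsilon_1-6\epsilon)k}\le e^{-(\beta+\epsilon)r}.$$
By (5.1), $(\gamma_k)_*\sigma'\le\mu^t_{q_k}$. Since $q_k$ has Haar distribution, this proves $(\mathsf D_{\beta+\epsilon})$. ∎

**Corollary 5.2.4 (Full dimension).** *Property $(\mathsf D_\beta)$ holds for every $\beta<4$.*

*Proof.* The supremum of the admissible $\beta$ is positive by Proposition 5.1.2. It cannot lie in $(0,4)$, by Proposition 5.2.3. ∎

## 6. Unique ergodicity and equidistribution

**Outline of section.** We combine full dimension with the spectral gap to prove Theorem A, and then deduce Theorem D.

### 6.1. Proof of Theorem A

Let $\phi$ be a function in $C_c^\infty(\mathcal X)$ minus its $m$-mean, and put $\phi_k(p)=\mathbb E\,\phi(pu(v_k)a_k)$. By (5.1),
$$\mu(\phi)=\mu^k(\phi_k).$$
Let $v_k'$ be an independent copy of $v_k$. Since $v_k$ has bounded density, Lemma 2.2.3 gives, for some $\kappa_1>0$,
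$$\|\phi_k\|^2_{L^2(m)}=\mathbb E\,\big\langle u(e^k(v_k-v_k'))\phi,\phi\big\rangle\le Ce^{-2\kappa_1k}.$$

Put $r=2C_1k$. Let $\omega_k(q)$ be the largest oscillation of $\phi_k(q,\cdot)$ on a ball of radius $e^{-r}$. Parts (1) and (2) of Proposition 4.1.4 show that $\int\omega_k\,dq\to0$.

Cut $X$ into cells of volume comparable to $e^{-4r}$, each contained in a ball of radius $e^{-r}$. Comparing $\mu^k_q$ with $\mathrm{dVol}$ cell by cell gives
$$|\mu^k_q(\phi_k)|\le\|\phi\|_\infty\,\Delta(\mu^k_q,r,\beta)+\omega_k(q)+Ce^{(4-\beta)r}\int|\phi_k(q,\cdot)|\,\mathrm{dVol}.$$
Choose $\beta<4$ with $2C_1(4-\beta)<\kappa_1$, and integrate over $q$. By Corollary 5.2.4 the right side tends to $0$ as $k\to\infty$. So $\mu(\phi)=0$, and $\mu=m$. ∎

### 6.2. Proof of Theorem D

Take $o$ proportional to $L$, and put $p_x=\Gamma(e,x)$. We first claim that
$$\int_K\delta_{p_xka_t}\,dk\longrightarrow m\qquad(t\to\infty),$$
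uniformly in $x$.

The projections of these measures to $\mathcal Q$ converge to Haar measure [EM]. The fiber is compact, so no mass escapes. Fix $v$, and write $u(e^{-t}v)=k_tp_t$ with $k_t\in K$ and $p_t\in P^-$ both tending to $e$. Then
$$ka_tu(v)=kk_t\,a_t\,(a_{-t}p_ta_t),$$
and the last factor tends to $e$. So every limit, along any sequence $(x_n,t_n)$, is $U$-invariant. Theorem A proves the claim.

Now we argue as in [EM]. Normalize Haar measure on $G$ so that $\Gamma$ has covolume one, and put $B_R=\{g:\operatorname{dist}(o,go)\le R\}$. Let $\chi\ge0$ be a continuous right-$K$-invariant function of integral one supported in $B_\epsilon$. For $f\ge0$ put
$$F(g,x)=\sum_{\gamma\in\Gamma}\chi(\gamma g)f(\gamma x).$$
This is a compactly supported function on $\mathcal X$ with $m(F)=\int f\,\mathrm{dVol}$. The claim gives
$$\int_{B_R}F(g,x)\,dg=\Big(\int f\,\mathrm{dVol}+o(1)\Big)\operatorname{vol}B_R,$$
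uniformly in $x$. The left side lies between the sums of $f(\gamma x)$ over $\Gamma\cap B_{R-\epsilon}$ and over $\Gamma\cap B_{R+\epsilon}$.

We have $\operatorname{vol}B_{R+\epsilon}/\operatorname{vol}B_R\to e^{d\epsilon}$ and $\cosh\operatorname{dist}(o,\gamma o)=\gamma^*L\cdot L/L^2$. Letting $\epsilon\to0$ and comparing with $f=1$ finishes the proof. ∎

## 7. Examples

**Outline of section.** In §7.1 we verify the hypotheses of Theorem A in an explicit family. In §7.2 we prove Theorem C.

### 7.1. Uniquely ergodic K3 surfaces

**Proposition 7.1.1 (Complete intersections).** *Let $X\subset(\mathbb P^1)^4$ be cut out by two forms of degree $(1,1,1,1)$. For Lebesgue-almost every choice of the forms, the hypotheses of Theorem A hold.*

*Proof.* Let $\pi_i$ be the projections and $E_i$ their fiber classes. By the Noether–Lefschetz theorem, $\mathrm{NS}(X)=\bigoplus\mathbb ZE_i$ for very general $X$. We have $E_i^2=0$ and $E_i\cdot E_j=2$ for $i\ne j$. All squares are divisible by $4$, so there are no $(-2)$-curves.

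A fiber $C$ of $\pi_1$ carries line bundles $L_2,L_3,L_4$ of degree two. Fiberwise translations by $z=L_2-L_3$ and $z'=L_2-L_4$ are birational maps of $X$, hence automorphisms.

Every small deformation of $(C,L_2,L_3,L_4)$ is obtained by deforming the equations of $X$. Indeed, sections of $L_i$ extend because $H^1(L_i)=0$. The two equations of $C$ extend because they span the kernel of the surjection
$$H^0(L_2)\otimes H^0(L_3)\otimes H^0(L_4)\to H^0(L_2+L_3+L_4).$$
So the space of pairs (equations, fiber) submerses onto the deformation space of $(C,z,z')$.

In that deformation space, the condition that $z$ and $z'$ are both torsion defines countably many loci of complex codimension two. For smooth $C$, the condition that they generate a non-dense subgroup defines countably many loci of real codimension two. By Sard's theorem, almost every $X$ has no fibers of the first kind and only countably many of the second. The same holds for $\pi_2$.

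Let $\sigma$ be a $\Gamma$-invariant probability measure. An atom of $\sigma$ has a finite orbit, so it is a singular point of both its $\pi_1$-fiber and its $\pi_2$-fiber. This would force $E_1\cdot E_2\ge4$. So $\sigma$ has no atoms. It then gives no mass to any fiber, because a fiber has infinitely many translates, which meet in finite sets.

Consequently the conditional measures of $\sigma$ along $\pi_1$ and along $\pi_2$ are Haar measures. The first fact makes $\pi_{2*}\sigma$ absolutely continuous. The second then shows that $\sigma$ has a density with respect to $\mathrm{dVol}$ that factors through $\pi_2$. By symmetry the density also factors through $\pi_1$, so it is constant. ∎

### 7.2. Proof of Theorem C

**7.2.1. Setup.** For $t\in\mathbb C^7$, let $X_t\subset(\mathbb P^1)^3$ be the surface of degree $(2,2,2)$ defined by
$$\sum_{i\in\mathbb Z/3}(x_i-x_i^{-1})(x_{i+1}+x_{i+1}^{-1})+t_0+\sum_{i=1}^3(t_ix_i+t_i'x_i^{-1})=0 .$$
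It contains the eight *vertices* $\{0,\infty\}^3$. At a vertex use the local coordinates $\xi_i=x_i^{\pm1}$. Put $\epsilon_i=1$ if $x_i=\infty$ there, and $\epsilon_i=-1$ otherwise. The surface is smooth at the vertex, with tangent plane
$$\epsilon_2\,d\xi_1+\epsilon_3\,d\xi_2+\epsilon_1\,d\xi_3=0.\tag{7.1}$$

**Lemma 7.2.2 (Picard rank).** *For very general $t$, the surface $X_t$ is smooth and $\mathrm{NS}(X_t)$ is generated by the three fiber classes $E_i$. In particular there are no $(-2)$-curves.*

*Proof.* The surface meets the twelve coordinate lines only at vertices. Its curve $x_1=\infty$ is
$$(x_2+x_2^{-1})+(x_3-x_3^{-1})+t_1=0,$$
which is smooth for all but finitely many $t_1$. A singular point of $X_t$ on this curve imposes a further condition on $t_0$. The other five boundary curves behave in the same way. So, outside codimension two in $\mathbb C^7$, all singularities lie in $(\mathbb C^*)^3$.

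A singularity at a given point of the torus imposes four independent affine conditions on $t$, and leaves the diagonal of the Hessian free. Distinct nodes give distinct tangent hyperplanes to the discriminant. Hence the discriminant has a single component of codimension one, and its general member has exactly one node. The monodromy is therefore generated by Picard–Lefschetz reflections.

The holomorphic $2$-form has nonzero period on a vanishing cycle near the discriminant. So no vanishing cycle lies in the Néron–Severi space of the very general member. That space is stable under monodromy, hence orthogonal to all vanishing cycles. Thus every algebraic class has a multiple that comes from a divisor on the total space of the family.

The part of the total space over the torus is $(\mathbb C^*)^3\times\mathbb C^6$, as one sees by solving for $t_0$. Its class group is trivial. So $\mathrm{NS}(X_t)_{\mathbb Q}$ is spanned by the six boundary curves, whose classes are the $E_i$. The lattice $\bigoplus\mathbb ZE_i$ is primitive by the Lefschetz theorem, and its squares are divisible by $4$. ∎

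**7.2.3. The action at the vertices.** Fix such a surface. Let $\iota_i$ be the involution that moves only $x_i$. The $\iota_i$ generate an ideal triangle group, which has finite index in $\operatorname{Aut}(X)$ and permutes the vertices.

By (7.1), for a real tangent vector $\alpha$ at a vertex, one of the three numbers $|d\xi_i(\alpha)|$ is the sum of the other two. The derivative of $\iota_i$ keeps the other two coordinates, and exchanges their sum and their difference in the $i$-th place.

Define an isotropic class $[\alpha]\in\partial\mathrm{Amp}(X)$ by
$$[\alpha]\cdot E_i=d\xi_i(\alpha)^2 .$$
The map $\alpha\mapsto[\alpha]$ is two-to-one and onto at each vertex. It is equivariant, since $\iota_1^*E_1=2E_2+2E_3-E_1$ and $(b-c)^2=2b^2+2c^2-(b+c)^2$.

**7.2.4. Unstable manifolds.** Let $\alpha=\alpha_0$ have irrational slope. Define $\alpha_{n+1}$ by applying to $\alpha_n$ the involution that corresponds to its largest coordinate. This is the subtractive Euclidean algorithm. Let $s_n$ be the involution taking $\alpha_n$ back to $\alpha_{n-1}$, and put $w_n=\max_i|d\xi_i(\alpha_n)|$.

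For almost every $\alpha$, the $j$-th partial quotient of the slope is $O(j^2)$. Then $O(i^2)$ of the $w_n$ lie in $[2^{-i-1},2^{-i}]$, and the smallest coordinate of $\alpha_j$ is at least $cw_j^{1.1}$.

For $j\ge n$, the two smaller coordinates of $\alpha_n$ are nonnegative integer combinations of those of $\alpha_j$, in absolute value. Hence the derivative $L_{n,j}$ of $s_{n+1}\cdots s_j$ at the vertex satisfies
$$\|L_{n,j}\|\le Cw_nw_j^{-1.1}.$$

Identify a neighborhood of each vertex with a ball in its tangent space. Let $Q_j=O(|\cdot|^2)$ be the nonlinear part of $s_j$. We look for points $p_n=\alpha_n+y_n$, for $n\ge n_0$, such that
$$s_n(p_n)=p_{n-1},\qquad |y_n|\le w_n^{3/2}.$$
For sequences satisfying this bound, the recursion is equivalent to
$$y_n=\sum_{j>n}L_{n,j-1}\,Q_j(\alpha_j+y_j).$$
The right side is $O(w_n^{1.8})$. For large $n_0$ it defines a contraction in the norm $\sup_n w_n^{-3/2}|y_n|$. So there is a unique solution, and we put
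$$\Phi(\alpha)=s_1\cdots s_n(p_n).$$

The map $\Phi$ is measurable. It is equivariant, because vectors in the same orbit produce sequences $(\alpha_n)$ with a common tail. It is injective on each ray, because $p_n=\alpha_n+o(w_n)$.

**7.2.5. The measure.** Let $e_0\in\partial\mathrm{Amp}(X)$ be fixed by $U$. Let $\mu_g$ be the average of the Dirac masses at $\Phi(\alpha)$, over the sixteen vectors $\alpha$ with $[\alpha]=ge_0$. This family is $U$-invariant and equivariant under the group generated by the $\iota_i$. Pushing it forward from a finite cover, if necessary, gives a $U$-invariant measure on $\mathcal X$ over Haar, with finitely supported fiber measures.

The group $A$ rescales $e_0$. If the measure were $A$-invariant, almost every fiber measure would have atoms at $\Phi(s\alpha)$ for almost all $s>0$. These are infinitely many points, a contradiction. ∎
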